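\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Clear}{\textbf{Clear}}

\title[Maximum overlap in linear time]{Maximum overlap area of a convex polyhedron and a convex polygon in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a convex polyhedron and a convex polygon in $\R^3$ with $n$ vertices between them, we compute a translation maximizing their area of overlap deterministically in $O(n)$ time. This is optimal, and it improves the $O(n\log^2 n)$ bound of Kweon and Zhu. In every fixed dimension the algorithm is linear in the size of the face lattice, whereas for a polytope given by $n$ inequalities the complexity is $\Theta(n\log n)$. The same method gives deterministic $O(n)$ time algorithms for the maximum overlap of any fixed number of convex polygons, and for the minimum symmetric difference of two convex polygons under scaling and translation.
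\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A standard way to compare two shapes is to move one over the other and record the largest possible overlap. For convex shapes under translation, a root of the overlap is concave on its support, so the optimum can be approached by binary search. Each step of such a search normally reads the whole input, and nested searches accumulate logarithmic factors. This paper removes these factors when the overlap is two-dimensional.

For two convex polygons with $n$ vertices altogether, de Berg et al.\ \cite{deberg} found an optimal translation in $O(n\log n)$ time. This bound stood until Chan and Hair \cite{chanhair} gave a randomized algorithm with $O(n)$ expected running time. For the volume of overlap of two convex polyhedra, Ahn, Brass and Shin \cite{abs} obtained $O(n^3\log^4 n)$ expected time. Ahn, Cheng and Reinbacher \cite{acr} obtained $O(n\log^{3.5}n)$ time with high probability and an additive error, and Chan and Hair observed that parametric search gives an exact $O(n\operatorname{polylog} n)$ time algorithm.

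Kweon and Zhu \cite{kz1} introduced the problem of matching a convex polyhedron with a convex polygon and solved it in $O(n\log^2 n)$ time. They deduced an $O(n\log^3 n)$ bound for three convex polygons, and later \cite{kz2} an $O(n\log^{2k-3}n)$ bound for $k$ polygons.

If scaling is allowed as well, one minimizes the area of the symmetric difference instead. For two convex polygons, Yon et al.\ \cite{yon} did this in $O(n\log^3 n)$ expected time, and Kweon and Zhu \cite{kz1} in $O(n\log^2n)$ deterministic time. We know of no later improvement to the bounds of Kweon and Zhu, apart from the randomized algorithm for two polygons.

\subsection*{Our results}
All algorithms in this paper are exact and deterministic, and none assumes general position. Our main result settles the complexity of the polyhedron--polygon problem.

\begin{theorem}\label{thm:main}
Given a convex polyhedron $P$ and a convex polygon $Q$ in $\R^3$ with $n$ vertices altogether, a vector $v\in\R^3$ maximizing the area $|P\cap(Q+v)|$ can be computed in $O(n)$ time.
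\end{theorem}

As usual, the polyhedron comes with the incidences between its vertices, edges and faces. The next theorem extends the result to all dimensions and shows that it fails for a bare list of inequalities.

\begin{theorem}\label{thm:dim}
Fix $d\ge3$. Consider the problem of maximizing $|P\cap(Q+v)|$ over $v\in\R^d$, for a convex polytope $P$ and a convex polygon $Q$ in $\R^d$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ is given with its incidence graph and the input has size $n$, an optimal $v$ can be computed in $O(n)$ time.
\item If $P$ is given by a list of inequalities and the input has size $n$, an optimal $v$ can be computed in $O(n\log n)$ time. Every algebraic computation tree for this task has depth $\Omega(n\log n)$.
\end{enumerate}
\end{theorem}

We also obtain linear bounds for the two planar problems above. The first is new even for $k=2$, where it removes the randomization from the result of Chan and Hair.

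\begin{theorem}\label{thm:several}
Fix $k\ge2$. Given convex polygons $P_1,\dots,P_k$ in the plane with $n$ vertices altogether, translations maximizing $|P_1\cap(P_2+v_2)\cap\dots\cap(P_k+v_k)|$ can be computed in $O(n)$ time.
\end{theorem}

\begin{theorem}\label{thm:symm}
Given convex polygons $P$ and $Q$ in the plane with $n$ vertices altogether, a homothety $\varphi$ minimizing $|P\setminus\varphi(Q)|+|\varphi(Q)\setminus P|$ can be computed in $O(n)$ time.
\end{theorem}

These algorithms rest on one technique. A \emph{moving polygon} is an intersection $K(t)$ of half-planes whose slopes are fixed and whose offsets are affine functions of $t\in\R^d$. The half-planes must be listed so that those relevant at any one $t$ appear in order of slope; see Definition~\ref{def:moving}.

\begin{theorem}\label{thm:moving}
Fix $d$. Given a moving polygon of size $n$ with domain $D\subset\R^d$, a point $t\in\overline D$ maximizing $|K(t)|$ can be computed in $O(n)$ time.
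\end{theorem}

The algorithm builds the boundary of $K(t)$ for the unknown optimal $t$ by merging convex chains. Every comparison asks for the sign of an affine function of $t$, and it is answered by recursive searches on hyperplanes. These searches inherit the chains built so far. Once $s$ chains remain, they cost $O(s(n/s)^{\alpha})$ for some $\alpha<1$, so the total cost is a geometric sum.

Two ideas here are taken from Chan and Hair \cite{chanhair}: grouping edges by slope, and making the oracle cheaper as the target region shrinks. (An oracle that speeds up during the search also appears in Frederickson \cite{frederickson}.) Chan and Hair use random sampling to cut the arrangement of all event lines of a group. We instead merge envelopes by binary search, as in Overmars and van Leeuwen \cite{ovl}. Batching comparisons and recursing on the dimension go back to Megiddo \cite{megiddo83,megiddo84}; see also Toledo \cite{toledo}. For a polyhedron we cannot afford to sort the faces by slope. We order them by a topological sort, a device familiar from Guibas and Yao \cite{guibasyao}, and admit a face to the chains only once it is known to cross the relevant sections.

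The hidden constants grow quickly with $d$ and $k$. Our method does not give linear time for the \emph{volume} of overlap of two polyhedra, and we leave that question open.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects tools and defines moving polygons. Section~\ref{sec:technique} proves Theorem~\ref{thm:moving}. Section~\ref{sec:polyhedron} treats a polytope and a polygon, Section~\ref{sec:several} several polygons, and Section~\ref{sec:symm} the symmetric difference.

\section{Preliminaries}\label{sec:prelim}

We work in the real RAM with the four arithmetic operations and comparisons. The dimension $d$ is a constant. A polygon is given by its vertices in cyclic order. Polytopes are full-dimensional. Unless stated otherwise, a polytope is given by the coordinates of its vertices and its \emph{incidence graph}, which joins every face to each of its own facets. In $\R^3$ the size of this graph is linear in the number of vertices.

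We use convexity through the following standard fact. Concavity is the Brunn--Minkowski inequality. The function is upper semicontinuous because $X$ is closed, so continuity follows from \cite[Theorem 10.2]{rockafellar}.

\begin{proposition}\label{prop:bm}
Let $X\subset\R^2\times\R^d$ be an intersection of finitely many closed half-spaces whose sections $X_t\subset\R^2$ are bounded. Then $\sqrt{|X_t|}$ is concave and continuous on the closed convex set $\{t : X_t\neq\varnothing\}$.
\end{proposition}

We also need two algorithmic tools.

\begin{lemma}[\cite{chazelle}]\label{lem:cutting}
Fix $j\geq1$. Given a multiset of $N$ hyperplanes in $\R^j$, in $O(N)$ time we can cover $\R^j$ by $O(1)$ possibly unbounded simplices with disjoint interiors, so that each interior meets at most $N/2$ of the hyperplanes.
\end{lemma}

\begin{lemma}\label{lem:small}
Given $N$ affine functions on a flat in $\R^d$, we can do the following in time polynomial in $N$.
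\begin{enumerate}[label=(\alph*)]
\item Find a point of the flat where all of them are positive, or report that there is none.
\item Maximize a quadratic polynomial $p$ over the set where all of them are nonnegative, provided that this set is nonempty and bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a linear program in fixed dimension \cite{megiddo84}. For (b), choose a maximizer $q$ in a face of least possible dimension. Then $q$ is a critical point of $p$ on the affine hull of that face. It is the only one: otherwise $p$ would be constant on a line through $q$, which would lead to a maximizer in a smaller face. So it suffices to solve a linear system on each flat cut out by at most $d$ of the functions, and to keep the best feasible solution.
\end{proof}

A \emph{line} is a function $\ell(x,t)=ax+b(t)$, with a real \emph{slope} $a$ and an affine function $b$ on $\R^d$. Each line is either a \emph{ceiling}, which stands for the half-plane $y\le\ell(x,t)$, or a \emph{floor}, which stands for $-y\le\ell(x,t)$. The \emph{envelope} of a set of ceilings, or of floors, is their pointwise minimum.

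A \emph{guard} is an inequality $c(t)>0$ or $c(t)\ge0$ with $c$ affine. Each line carries a possibly empty list of guards, and it is \emph{awake} at $t$ if all its guards hold at $t$.

\begin{definition}\label{def:moving}
A \emph{moving polygon} consists of $O(1)$ lists of ceilings, $O(1)$ lists of floors, and a list of affine functions on $\R^d$ called \emph{walls}. Its \emph{size} is the total number of lines, guards and walls. Its \emph{domain} $D$ is the set where all walls are positive. We write $K(t)$ for the intersection of the half-planes of all lines, and $f(t)=|K(t)|$. We require the following.
\begin{enumerate}[label=(M\arabic*)]
\item For every $t\in\R^d$, the awake lines of each list appear in order of nonincreasing slope.
\item For every $t\in D$, the half-planes of the awake lines already intersect in $K(t)$.
\item Among the lines without guards, there are a ceiling and a floor whose slopes have a positive sum, and a ceiling and a floor whose slopes have a negative sum.
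\item $D$ is bounded, and $f$ is positive somewhere on $D$.
\end{enumerate}
\end{definition}

By (M3), every $K(t)$ is bounded, so Proposition~\ref{prop:bm} applies to $f$.

Vertical half-planes are easy to avoid. Given half-planes $\alpha_ix+\beta_iy\le\eta_i$, choose $\theta$ larger than every $\beta_i/\alpha_i$ with $\alpha_i\ne0$, and apply the area-preserving shear $(x,y)\mapsto(x+\theta y,y)$. We assume throughout that this has been done. The upper and lower edges of a translated convex polygon, read from left to right, then form a list of ceilings and a list of floors. These need no guards, and they satisfy (M1) and (M3).

\section{Prune-and-search for moving polygons}\label{sec:technique}

In this section we prove Theorem~\ref{thm:moving}. Fix a moving polygon of size $n$.

\subsection{Cuts, chains and states}
The algorithm keeps a \emph{record} $A$, initially $0$. Once $A$ is positive, we also keep a point of $\overline D$ at which $f=A$. Let
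\[
G=\{t\in D : f(t)>A\}.
\]
A \emph{cut} is an affine function that is positive on $G$. The record never decreases, so a cut remains a cut. We keep one global list of cuts, initially empty. The \emph{target region} $T$ is the convex set on which all listed cuts are positive. Thus $G\subset T$, and our goal is to make $T$ empty.

The recursive procedure \Clear$(F,\sigma)$ takes a flat $F\subset\R^d$ and adds cuts until $T\cap F=\varnothing$. Within a call, $R$ denotes the current set $T\cap F$. It only shrinks, and the call returns as soon as $R$ is found to be empty. The argument $\sigma$ summarizes what is known about $K(t)$ for $t\in R$, as we now describe.

Let $\ell_i=a_ix+b_i(t)$, for $1\le i\le r$, be a nonempty sequence of ceilings, or of floors, with $a_1>\dots>a_r$. Its \emph{breakpoints} are the affine functions
\[
\xi_i(t)=\frac{b_{i+1}(t)-b_i(t)}{a_i-a_{i+1}}\qquad(1\le i<r).
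\]
The sequence is a \emph{chain on $R$} if $\xi_1<\dots<\xi_{r-1}$ throughout $R$. For $t\in R$, its envelope then equals $\ell_i$ between $\xi_{i-1}$ and $\xi_i$, where $\xi_0=-\infty$ and $\xi_r=+\infty$. Any contiguous part of a chain is a chain. The \emph{moment} of a chain $C$ is the quadratic polynomial
\[
\mu_C(t)=\sum_{i=1}^{r-1}(a_i-a_{i+1})\,\xi_i(t)^2 .
\]

We store a chain in the leaves of a 2--3 tree. Every node records the length, the first line, the last line and the moment of the chain below it. These data are computed from the children in constant time. Access by rank, splitting by rank or slope, and concatenation therefore take $O(\log 2r)$ time. We copy nodes instead of overwriting them \cite{dsst}, so old versions of a chain remain intact.

\begin{definition}
A \emph{state on $R$} consists of the following data, in which no line occurs twice.
\begin{enumerate}[label=(\roman*)]
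\item A nonempty sequence of ceiling chains on $R$ and a nonempty sequence of floor chains on $R$. Slopes are nonincreasing along each sequence.
\item For each input list, a sublist of \emph{loose} lines. Each loose line has a nonempty list of \emph{pending} guards, and its other guards hold throughout $R$.
\item A list of \emph{pending} walls. All other walls are positive throughout $R$.
\end{enumerate}
For every $t\in R$, the ceilings in the chains together with the awake loose ceilings must have the same envelope as the set of all awake ceilings, and likewise for floors. If there are $m$ chains and $\nu$ pending guards and walls, the \emph{size} of the state is $s=m+4\nu$.
\end{definition}

We always have $2\le s\le4n$, and a state on $R$ is a state on every subset of $R$. In the \emph{initial state} on $\R^d$, each line without guards is a chain by itself, all other lines are loose, and all guards and walls are pending. By (M1), it can be built in $O(n)$ time by merging $O(1)$ sorted lists.

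Algorithm~\ref{alg:clear} outlines the procedure. Each call works on its own copy of the state. The trees are shared, so copying takes $O(s)$ time.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{effect}
\Input{A flat $F$ and a state $\sigma$ on $R=T\cap F$}
\Output{Cuts are added, and the record is updated, until $R=\varnothing$}
\While{$s>2$}{
 \eIf{$4\nu\ge m$}{Settle half of the pending guards and walls (Lemma~\ref{lem:pending})\;}{Merge a constant fraction of the chains (Lemma~\ref{lem:batch})\;}
}
Compute the polynomial $p$ that equals $f$ on $R$ (Lemma~\ref{lem:poly})\;
Maximize $p$ on $\overline R$, update the record, and add a final cut (Lemma~\ref{lem:final})\;
\caption{Pseudocode for \Clear$(F,\sigma)$}\label{alg:clear}
\end{algorithm}

\subsection{Deciding signs}
An application of Lemma~\ref{lem:small} to the list of cuts is called a \emph{small program}. We account for small programs separately at the end. A \emph{sign} is one of $-$, $0$, $+$.

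\begin{lemma}\label{lem:round}
Suppose we are given $N\geq1$ affine functions and a state $\sigma$ on $R$. Using $O(N)$ time, one small program, and $O(1)$ calls \Clear$(H,\sigma)$ on hyperplanes $H$ of $F$, we can either find that $R$ is empty, or select at least $N/2$ of the functions that now have constant sign on $R$ and report their signs. If $F$ is a point, no calls are made.
\end{lemma}

\begin{proof}
Select all functions that are constant on $F$. If other functions remain, they vanish on hyperplanes of $F$. Apply Lemma~\ref{lem:cutting} to these hyperplanes, and clear every hyperplane of $F$ spanned by a facet of one of the simplices. Then use a small program to find a point of $R$, or to learn that $R$ is empty.

The set $R$ is convex and misses the cleared hyperplanes. So it lies in the interior of the simplex that contains the point just found. At least half of the remaining functions have no zero in this interior. Select them, and read off their signs at that point.
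\end{proof}

We call one application of Lemma~\ref{lem:round} a \emph{round}. Since $R$ only shrinks, a reported sign stays correct for the rest of the call. Below we omit the alternative that a round finds $R$ empty.

\subsection{Shrinking the state}
Let $\Lambda=\log_2(8n/s)$, so that $\Lambda\ge1$.

\begin{lemma}\label{lem:pending}
If $4\nu\ge m$, then with one round and $O(s\Lambda)$ further time we can either make $R$ empty or obtain a state of size at most $7s/8$.
\end{lemma}

\begin{proof}
Run a round on the functions of the pending guards and walls. If a selected wall is nonpositive on $R$, add it to the list of cuts. It is positive on $D\supset G$, and adding it makes $R$ empty.

Otherwise delete the selected walls, and the selected guards that hold on $R$. If a selected guard fails on $R$, its line is awake nowhere on $R$, and we delete that line with all its guards. A surviving loose line with no pending guard left is awake throughout $R$; call it \emph{new}.

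By (M1) at any point of $R$, the new lines of each list are sorted by slope. So we can sort all new ceilings in $O(s)$ time and scan them together with the ceiling chains. Whenever a new slope lies strictly between the extreme slopes of a chain, split the chain at that slope. Then insert each new ceiling into the sequence as a chain by itself. Do the same for the floors. The result is again a state.

To split a chain of $r$ lines at $h$ slopes, split at the median slope first and recurse on both parts. Level $i$ of this recursion makes at most $2^i$ splits, on pieces of total length at most $r$. By concavity of the logarithm, it costs $O(2^i\log(2+r/2^i))$. Summing over the levels gives $O(h\log(2+r/h))$. Over all chains, the values of $h$ sum to at most $s$ and the values of $r$ to at most $n$. By concavity again, the total is $O(s\log(2+n/s))=O(s\Lambda)$.

At least $\nu/2$ guards and walls were deleted, and each deletion lowers the size by $4$. Each new line adds at most two chains, which we charge to one of its deleted guards. The size therefore drops by at least $\nu\ge s/8$.
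\end{proof}

\begin{lemma}\label{lem:merge}
Let $C$ and $C'$ be consecutive chains of a state, with $r$ lines altogether. There is a procedure that tests the signs of $O(\log^2 r)$ affine functions, one after another, and spends $O(\log r)$ time before each test and at the end. If each tested function has constant sign on $R$, the procedure returns a chain on $R$ whose envelope is the envelope of $C\cup C'$ for every $t\in R$.
\end{lemma}

\begin{proof}
If the last line of $C$ and the first line of $C'$ have the same slope, test their difference and delete the higher one, or either one in a tie. The joint envelope does not change. If one chain becomes empty, return the other.

Now every slope in $C$ exceeds every slope in $C'$. Fix $t\in R$. The envelope of $C$ minus the envelope of $C'$ is a strictly increasing piecewise linear function $\Delta(x)$ with a unique zero $x^*$. The joint envelope follows $C$ to the left of $x^*$, and $C'$ to the right.

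To compare a breakpoint $\xi$ of one chain with $x^*$, locate $\xi$ among the breakpoints of the other chain by binary search, and then test $\Delta(\xi)$. These are $O(\log r)$ tests of affine functions of $t$. An outer binary search finds the longest prefix of $C$ whose breakpoints are all less than $x^*$. Another finds the longest suffix of $C'$ whose breakpoints are all greater than $x^*$. Return the concatenation of the two. Its new breakpoint is $x^*$, so its breakpoints increase strictly. The tests have the same outcomes for all $t\in R$, so the output is correct throughout $R$.
\end{proof}

\begin{lemma}\label{lem:batch}
If $s>2$ and $4\nu<m$, then with $O(\Lambda^2)$ rounds, each on at most $s$ functions, and $O(s\Lambda^3)$ further time, we can obtain a state of size at most $31s/32$.
\end{lemma}

\begin{proof}
The hypotheses give $m\ge3$ and $m>s/2$. Group each of the two sequences into disjoint pairs of consecutive chains. The number $h$ of pairs satisfies
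\[
h\ge\max\{1,(m-2)/2\}\ge m/4>s/8 .
\]
Call a pair \emph{short} if it has at most $2n/h<16n/s$ lines. There are $h'\ge h/2$ short pairs. On each of them, the procedure of Lemma~\ref{lem:merge} makes at most $E=O(\Lambda^2)$ tests.

Run these $h'$ procedures side by side. Collect the current test of every unfinished procedure, run one round on these tests, and advance the procedures whose test was answered. All rounds use the state from the start of this step. While more than half of the procedures are unfinished, a round answers more than $h'/4$ tests. There are at most $h'E$ tests in all, so after at most $4E$ rounds at least half of the procedures have finished.

Replace each finished pair by its merged chain, and leave the other pairs as they were. This preserves both envelopes and the order of slopes. The size drops by at least $h/4>s/32$. Advancing the procedures takes $O(s\Lambda)$ time per round.
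\end{proof}

\subsection{The last step}

\begin{lemma}\label{lem:poly}
If $s=2$, then $R\subset D$. With $O(\log^2n)$ rounds on single functions and $O(\log^3n)$ further time, we can either make $R$ empty or find a quadratic polynomial $p$ on $\R^d$ with the following properties. We have $p>0$ on $R$ and $p=f$ on $\overline R$, and
\begin{equation}\label{eq:tangent}
\sqrt{f(q)f(t)}\le p(q)+\tfrac12\nabla p(q)\cdot(t-q)
\end{equation}
for all $q\in\overline R$ and all $t\in\R^d$ with $f(t)>0$.
\end{lemma}

\begin{proof}
Nothing is pending, so $R\subset D$ and there are no loose lines. Let $U$ and $L$ be the envelopes of the ceiling chain and the floor chain, and let $W=U+L$. For $t\in R$, these are the envelopes of the awake lines. Hence $K(t)=\{-L\le y\le U\}$ by (M2). By (M3), the concave function $W$ tends to $-\infty$ as $x\to\pm\infty$. Its slope drops strictly at every breakpoint of either chain.

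We answer each test below by a round, so its outcome is the same for all $t\in R$. To \emph{probe} a breakpoint $\xi$, we locate it in both chains by binary search. This takes $O(\log n)$ tests. It yields the ceiling and the floor on either side of $\xi$, the one-sided slopes of $W$ at $\xi$, and $W(\xi)$ as an affine function of $t$.

\emph{Step 1: the maximum width.} The function $W$ attains its maximum at a breakpoint $\xi^*$ of one of the chains. We find one by a binary search in each chain, guided by the one-sided slopes, with $O(\log n)$ probes. Let $W^-$ be the sum of the ceiling and the floor just left of $\xi^*$, and $W^+$ the corresponding sum just right of it. Their slopes satisfy $\alpha^-\ge0\ge\alpha^+$ and $\alpha^->\alpha^+$. The convex combination
\[
c=\frac{\alpha^-W^+-\alpha^+W^-}{\alpha^--\alpha^+}
\]
does not depend on $x$, and it equals $\max_xW$ for $t\in R$.

If $f(t)>0$ at some $t\in\R^d$, then an interior point $(x,y)$ of $K(t)$ satisfies all the inequalities strictly. So $W^\pm(x,t)>0$, and $c(t)>0$. Thus $c$ is a cut. Test its sign. If $c\le0$ on $R$, add it to the list, which makes $R$ empty.

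\emph{Step 2: the area.} Otherwise $W$ has exactly two zeros $x_-<\xi^*<x_+$. A breakpoint lies strictly between them if and only if $W$ is positive there. If it does not, comparison with $\xi^*$ tells on which side it lies. So $O(\log n)$ probes find the parts $C$ and $C'$ of the two chains that form $U$ and $L$ over the interval $(x_-,x_+)$. We split them off.

The sum of the first lines of $C$ and $C'$ has a slope $\beta_->0$ and vanishes at $x_-$. The sum of their last lines has a slope $-\beta_+<0$ and vanishes at $x_+$. In particular, $x_\pm$ are affine functions of $t$. Integrating by parts twice, the integral of the function $\max(W,0)$ is half the sum, over its corners $x$, of $x^2$ times the jump in its slope. Hence $f=p$ on $R$, where
\[
p(t)=\tfrac12\bigl(\beta_-\,x_-(t)^2+\beta_+\,x_+(t)^2-\mu_C(t)-\mu_{C'}(t)\bigr).
\]
The moments are stored at the roots of the trees. We have $p>0$ on $R$, and $f=p$ on $\overline R$ by Proposition~\ref{prop:bm}.

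\emph{Step 3: the inequality.} Let $\widetilde K(t)\supset K(t)$ be the intersection of the half-planes in $C$ and $C'$. It is bounded for every $t$, since $\beta_\pm>0$. Let $q\in R$. At $q$, the sequence formed by $x_-$, the breakpoints of $C$, and $x_+$ is strictly increasing, and likewise for $C'$. These strict inequalities persist in a neighborhood of $q$ in $\R^d$, so $|\widetilde K|=p$ on that neighborhood. By Proposition~\ref{prop:bm}, the function $|\widetilde K|^{1/2}$ is concave where $\widetilde K$ is nonempty, so it lies below its tangent plane at $q$. Thus, if $f(t)>0$,
\[
\sqrt{f(t)}\le|\widetilde K(t)|^{1/2}\le\sqrt{p(q)}+\frac{\nabla p(q)\cdot(t-q)}{2\sqrt{p(q)}} .
\]
Multiplying by $\sqrt{p(q)}$ gives \eqref{eq:tangent} for $q\in R$. It extends to $\overline R$ by continuity.
\end{proof}

\begin{lemma}\label{lem:final}
Given the polynomial $p$ of Lemma~\ref{lem:poly}, one small program suffices to update the record and find a cut that makes $R$ empty.
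\end{lemma}

\begin{proof}
The set $R$ is nonempty, so $\overline R$ is the set of points of $F$ where all listed cuts are nonnegative. It lies in $\overline D$ and is therefore bounded. Find $q\in\overline R$ maximizing $p$, and replace $A$ by $\max(A,f(q))$. Put
\[
c(t)=\nabla p(q)\cdot(t-q).
\]
If $t\in G$, then $f(t)>f(q)>0$, and \eqref{eq:tangent} gives $c(t)>0$. So $c$ is a cut. Since $q$ maximizes $p$ on the convex set $\overline R$, we have $c\le0$ on $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
Run \Clear{} on $\R^d$ with the initial state. By the lemmas above and induction on $\dim F$, every call ends with $T\cap F=\varnothing$. So finally $G\subset T=\varnothing$, that is, $f\le A$ on $D$. By (M4), there is $t_0\in D$ with $f(t_0)>0$, so $A>0$. If $t\in\overline D$ and $f(t)>0$, then the open segment from $t$ to $t_0$ lies in $D$, and $f$ is continuous on the closed segment. Hence $f(t)\le A$, and the stored point is optimal.

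We first bound the cost of the small programs. A call makes $O(\log n)$ iterations of its loop, and hence $O(\log^3n)$ rounds. The recursion has depth at most $d$, so there are $O(\log^{3d}n)$ calls in all. Each call adds at most one cut itself. The number of small programs and the size of each are thus polylogarithmic in $n$, and so is their total cost.

Now leave the small programs aside, and put $\delta=1/(d+2)$. We claim that a call on a flat of dimension $j\leq d$ with a state of size $s$ takes time
\begin{equation}\label{eq:time}
O\bigl(s\,(n/s)^{(j+1)\delta}\bigr).
\end{equation}
By induction on $j$, a round on at most $s$ functions with a state of size $s$ takes $O(s(n/s)^{j\delta})$ time. This also holds for $j=0$, where there are no recursive calls. Since $\Lambda^3=O((n/s)^\delta)$, Lemmas~\ref{lem:pending} and~\ref{lem:batch} show that an iteration starting at size $s$ takes time \eqref{eq:time}. Each iteration multiplies the size by at most $31/32$, and the exponent $1-(j+1)\delta$ of $s$ in \eqref{eq:time} is positive. So the costs of the iterations are dominated by a geometric series, whose sum is again \eqref{eq:time}. Finally, Lemma~\ref{lem:poly} takes $O(n^{j\delta}\log^3n)=O(n^{(j+1)\delta})$ time, which is within \eqref{eq:time}. This proves the claim.

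For $j=d$ and $s\le4n$, the bound \eqref{eq:time} is $O(n)$.
\end{proof}

\section{Maximum overlap of a convex polytope and a convex polygon}\label{sec:polyhedron}

We prove Theorems~\ref{thm:main} and~\ref{thm:dim} together. Write points of $\R^d$ as $(x,y,z)$ with $z\in\R^e$, where $e=d-2$. Let $\pi$ be the projection to $z$. When $d=3$, the coordinate $z$ is the height, and the facets and ridges of $P$ are its faces and edges.

After an affine change of coordinates, $Q$ lies in the plane $z=0$. Write a translation as $t=(u,z)$ with $u\in\R^2$, and let $P_z=\{(x,y):(x,y,z)\in P\}$. Then
\[
|P\cap(Q+t)|=|P_z\cap(Q+u)| .
\]
Call a facet of $P$ \emph{level} if its inequality involves neither $x$ nor $y$. Every other facet gives a ceiling or a floor, whose offset is affine in $z$. It remains to supply these lines with an order and with guards.

\subsection{Ordering the facets}
For $z\in\R^e$, put $z_\eps=z+(\eps,\eps^2,\dots,\eps^e)$. A nonconstant affine function is a nonzero polynomial along this curve, so it has a fixed nonzero sign at $z_\eps$ for all small $\eps>0$. Call a facet $\Phi$ \emph{present at $z$} if $z_\eps\in\pi(\Phi)$ for all small $\eps>0$. Level facets are never present. The point $z_\eps$ is used only in the analysis.

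\begin{lemma}\label{lem:section}
Let $z\in\R^e$, and let $\eps>0$ be small enough.
\begin{enumerate}[label=(\alph*)]
\item If $P_{z_\eps}$ is nonempty, it is a polygon whose edges correspond bijectively to the facets present at $z$. Facets corresponding to consecutive edges share a ridge.
\item If $z$ is interior to $\pi(P)$, then the half-planes of the facets present at $z$ intersect in $P_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $z_\eps$ avoids every projection of a face that has dimension less than $e$. These projections cover the boundaries of all the other projections of faces. So if the plane $\pi^{-1}(z_\eps)$ meets a face $\rho$, then $z_\eps$ is interior to $\pi(\rho)$. The plane then meets the relative interior of $\rho$, in a set of dimension $\dim\rho-e$. Hence the facets and ridges that it meets give exactly the edges and vertices of $P_{z_\eps}$. This proves (a).

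For (b), choose $o\in\R^2$ such that $(o,z)$ is interior to $P$. Suppose that $w\in\R^2$ satisfies the inequalities of the present facets at $z$. For $0<\theta\le1$, the point $w'=(1-\theta)w+\theta o$ satisfies them strictly, so it also satisfies them at $z_\eps$ for small $\eps$. By (a), $w'\in P_{z_\eps}$. Letting $\eps\to0$ and then $\theta\to0$ gives $w\in P_z$. The reverse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:order}
In $O(n)$ time we can list the ceilings of $P$ so that, for every $z$, those present at $z$ appear in order of decreasing slope. The same holds for the floors.
\end{lemma}

\begin{proof}
Form a directed graph on the ceilings, with an arc from $\Phi$ to $\Phi'$ if they share a ridge and $\Phi$ has the larger slope. This graph is acyclic. It has $O(n)$ arcs, since each ridge lies in exactly two facets. List the ceilings in a topological order, which takes $O(n)$ time.

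By Lemma~\ref{lem:section}(a), the ceilings present at $z$, read from left to right along the upper boundary of $P_{z_\eps}$, form a directed path. So they appear in the list in this order. Floors are treated in the same way.
\end{proof}

\subsection{Guards and walls}

\begin{lemma}\label{lem:guards}
In $O(n)$ time we can give the lines of $P$ guards, $O(n)$ in total, so that a line is awake exactly when its facet is present. In the same time we can compute $O(n)$ affine functions that are simultaneously positive exactly on the interior of $\pi(P)$.
\end{lemma}

\begin{proof}
For $d=3$, a face with lowest height $z^-$ and highest height $z^+$ gets the guards $z\ge z^-$ and $z<z^+$. The set $\pi(P)$ is the range of heights of $P$. This is all that Theorem~\ref{thm:main} requires.

For general $d$, first compute an affine basis of every face, in order of increasing dimension. This takes constant time per face, because any two facets of a face span it. Mark the barycenter of each basis, which is a relative interior point of the face. The bases also give the inequalities of the facets.

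Call a face $\psi$ \emph{critical} if $\dim\psi=\dim\pi(\psi)=e-1$. Let $c_\psi$ be a nonconstant affine function on $\R^e$ that vanishes on $\pi(\psi)$. Let $\Phi$ be either $P$ or a facet that is not level, so that $\dim\pi(\Phi)=e$.

Every facet of $\pi(\Phi)$ is the image of a face of $\Phi$. Each fiber of that face has a vertex, so the image is covered by the images of subfaces on which $\pi$ is injective. One of these subfaces must be critical. Therefore $\pi(\Phi)$ is the intersection of those half-spaces $\pm c_\psi\ge0$, with $\psi\subset\Phi$ critical, that contain it.

Modulo the affine hull of $\psi$, the cone of $\Phi$ at $\psi$ is generated by the ridges $\rho$ with $\psi\subset\rho\subset\Phi$. So $\pm c_\psi$ is nonnegative on $\pi(\Phi)$ if and only if it is nonnegative at the projected marked points of these ridges. Each ridge lies in two facets, so all these tests together take constant time per arc $(\psi,\rho)$ of the incidence graph. We thus obtain inequalities for all the sets $\pi(\Phi)$ in $O(n)$ time.

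The inequalities for $\pi(P)$ give the required affine functions. For a facet, turn each inequality $c\ge0$ into the guard $c\ge0$ if the first nonzero coordinate of $\nabla c$ is positive, and into the guard $c>0$ otherwise. This guard holds at $z$ exactly when $c(z_\eps)\geq0$ for all small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dim}(a)]
Take the two lists of Lemma~\ref{lem:order}, with the guards of Lemma~\ref{lem:guards}. Add the two lists of edges of $Q+u$, without guards. Compute an open square $B$ containing every $u$ for which $Q+u$ meets the projection of $P$ to the $xy$-plane. Choose the walls so that $D=B\times\operatorname{int}\pi(P)$.

Property (M1) follows from Lemma~\ref{lem:order}, (M2) from Lemma~\ref{lem:section}(b), and (M3) from the edges of $Q$. For (M4), place an interior point of $Q$ at an interior point of $P$. We have therefore built a moving polygon of size $O(n)$.

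On $\overline D$ the inequalities of the level facets hold, so $K(t)=P_z\cap(Q+u)$. Outside $\overline D$, the overlap is empty. Theorem~\ref{thm:moving} now finds an optimal translation in $O(n)$ time.
\end{proof}

\subsection{Polytopes given by inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(b)]
For the upper bound, sort the ceilings and the floors of $P$ by slope in $O(n\log n)$ time, and add the edges of $Q+u$. No guards are needed. As walls, take the nonconstant inequalities of $P$ that involve neither $x$ nor $y$, and the sides of an open box containing $P-Q$. Such a box is found by linear programming \cite{megiddo84}. Now apply Theorem~\ref{thm:moving}.

For the lower bound we may assume $d=3$, since $P$ can be multiplied by a cube. Given $x_1,\dots,x_n\in[0,1]$, put
\[
U(x)=\min_i\bigl(1+x_i^2+(1-2x_i)x\bigr)=1+x-x^2+\min_i(x-x_i)^2 .
\]
On $[0,1]$ we have $1\le U\le2$. Moreover,
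\[
I:=\int_0^1U(x)\,dx=\frac76+J,\qquad\text{where}\quad J=\int_0^1\min_i(x-x_i)^2\,dx\le\frac13 .
\]
Let $Q=[0,4]^2$, and let $P$ be defined by
\[
1\le z\le2,\qquad 0\le x\le z,\qquad 2(z-1)\le y\le(1+x_i^2)z+(1-2x_i)x\quad(1\le i\le n).
\]
The upper boundary of $P_z$ is $y=zU(x/z)\ge z\ge2(z-1)$. Hence $P_z\subset Q$ and $|P_z|=2z-(2-I)z^2$. It follows that every optimal translation has height $z^*=1/(2-I)\in[1,2]$.

The points within distance $r$ of some $x_i$ have measure at most $2nr$. Therefore
\[
J\ge\int_0^{1/(2n)}2r(1-2nr)\,dr=\frac1{12n^2}.
\]
Equality holds exactly when the intervals of radius $1/(2n)$ around the $x_i$ cover $[0,1]$. This means that $(x_1,\dots,x_n)$ is a permutation of $\bigl(\frac1{2n},\frac3{2n},\dots,\frac{2n-1}{2n}\bigr)$.

So an optimal translation, together with $O(n)$ further operations, decides membership in a set of $n!$ isolated points of $\R^n$. By Ben-Or's theorem \cite{benor}, an algebraic computation tree deciding membership in a subset of $\R^n$ with $N$ connected components has depth $\Omega(\log N)-O(n)$. This gives the bound $\Omega(n\log n)$.
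\end{proof}

\begin{remark}
The same example shows that Theorem~\ref{thm:main} is optimal even with random access to the input. Start from the equally spaced $x_i$, and move any one of them slightly. This changes $z^*$, but it moves only the four vertices of one face of $P$ and preserves the incidence graph. So a correct algorithm must read $\Omega(n)$ vertices.
\end{remark}

\section{Maximum overlap of several convex polygons}\label{sec:several}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $t=(v_2,\dots,v_k)\in\R^{2k-2}$. Each of the polygons $P_1,P_2+v_2,\dots,P_k+v_k$ contributes a sorted list of ceilings and a sorted list of floors, without guards. Let $D$ be an open box containing $\prod_{i\geq2}(P_1-P_i)$, outside which the overlap is empty. These data form a moving polygon of size $O(n)$ whose area is the overlap. Apply Theorem~\ref{thm:moving}.
\end{proof}

Kweon and Zhu \cite[Theorem 1.2]{kz2} compute the set of all optimal placements from any one of them in $O(n)$ time. So this whole set can now be found in linear time as well.

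\section{Minimum symmetric difference under homothety}\label{sec:symm}

Write a homothety as $\varphi(Q)=\lambda Q+u$ with $\lambda>0$, and put $t=(u,\lambda)$. As in \cite{yon,kz1}, we treat a weighted objective. Theorem~\ref{thm:symm} is the case $\kappa=1/2$ of the following result.

\begin{theorem}\label{thm:weighted}
Let $P$ and $Q$ be convex polygons with $n$ vertices altogether, and let $0<\kappa<1$. A homothety minimizing
\[
h(\varphi)=2(1-\kappa)\,|P\setminus\varphi(Q)|+2\kappa\,|\varphi(Q)\setminus P|
\]
can be computed in $O(n)$ time.
\end{theorem}

Put $f(t)=|P\cap\varphi(Q)|$ and $\gamma_0=\kappa|Q|$. Then $h=2(1-\kappa)|P|-2g$, where
\[
g(t)=f(t)-\gamma_0\lambda^2 .
\]
So we must maximize $g$.

Translate $P$ and $Q$ so that the origin is interior to both. By comparing a square around $Q$ with a square inside $P$, find $\lambda_0>0$ with $\lambda_0Q\subset P$. Then $g(0,\lambda_0)=(1-\kappa)|Q|\lambda_0^2>0$. Everywhere we have $g\le(1-\kappa)|Q|\lambda^2$ and $g\le|P|-\gamma_0\lambda^2$. So every $t$ with $g(t)\ge g(0,\lambda_0)$ satisfies $\lambda_0\le\lambda<1+|P|/\gamma_0$ and $u\in P-\lambda Q$. In $O(n)$ time we can therefore find an open box $D$ that contains all such $t$ and has $\lambda>0$ on its closure.

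An edge $\pm y\le ax+b$ of $Q$ becomes the edge $\pm(y-u_2)\le a(x-u_1)+\lambda b$ of $\varphi(Q)$. Its slope is fixed and its offset is affine in $t$. Thus $P\cap\varphi(Q)$ is a moving polygon with domain $D$.

We run \Clear{} with a record $A\ge0$ for $g$ instead of $f$, and with $G=\{t\in D:g(t)>A\}$. The cuts added in Lemmas~\ref{lem:pending} and~\ref{lem:poly} are positive wherever $t\in D$ and $f(t)>0$, so they are still cuts. Only Lemma~\ref{lem:final} has to be replaced.

\begin{lemma}\label{lem:finalg}
Given the polynomial $p$ of Lemma~\ref{lem:poly}, two small programs suffice to update the record for $g$ and find a cut that makes $R$ empty.
\end{lemma}

\begin{proof}
Write $p_\gamma=p-\gamma\lambda^2$, and let $\lambda_q$ denote the last coordinate of a point $q$. First maximize $p_{\gamma_0}$ on $\overline R$. If the maximum is positive, let $q$ attain it, put $\gamma=\gamma_0$, and replace $A$ by $\max(A,g(q))$.

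Otherwise let $q$ maximize $p/\lambda^2$ on $\overline R$, and let $\gamma$ be the maximum value, so that $0<\gamma\le\gamma_0$. This is also a small program. Indeed, the substitution $(u,\lambda)\mapsto(u/\lambda,1/\lambda)$ maps $\overline R$ to a polytope and turns $p/\lambda^2$ into a quadratic polynomial. Here $q$ maximizes $p_\gamma$ on $\overline R$, with value $0$.

In both cases, $q$ maximizes $p_\gamma$ on $\overline R$, and its value $\alpha=p_\gamma(q)$ is nonnegative. We have $f(q)=\alpha+\gamma\lambda_q^2>0$, and every $t\in G$ satisfies $f(t)>\alpha+\gamma\lambda^2$.

Put $c(t)=\frac12\nabla p_\gamma(q)\cdot(t-q)$. By the choice of $q$, we have $c\le0$ on $R$. For $t\in G$, inequality \eqref{eq:tangent} and the Cauchy--Schwarz inequality give
\begin{align*}
c(t)&=p(q)+\tfrac12\nabla p(q)\cdot(t-q)-\alpha-\gamma\lambda_q\lambda\\
&\ge\sqrt{f(q)f(t)}-\alpha-\gamma\lambda_q\lambda\\
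&>\sqrt{(\alpha+\gamma\lambda_q^2)(\alpha+\gamma\lambda^2)}-\alpha-\gamma\lambda_q\lambda\ \ge\ 0 .
\end{align*}
So $c$ is a cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Run \Clear{} on $\R^3$ with Lemma~\ref{lem:finalg} in place of Lemma~\ref{lem:final}. The time analysis of Section~\ref{sec:technique} is unchanged. At the end $G$ is empty, so $g\le A$ on $D$. In particular $A\ge g(0,\lambda_0)>0$, so the record is attained at a stored point. Outside $D$ we have $g<g(0,\lambda_0)$. The stored point therefore maximizes $g$ over all homotheties.
\end{proof}

\end{document}
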